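# THE BOUNDED INDEX PROPERTY FOR ASPHERICAL POLYHEDRA WITH HYPERBOLIC FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Jiang asked in 1998 whether, on a compact aspherical polyhedron, the indices of fixed point classes are bounded independently of the selfmap. The answer is known to be negative for certain products. We prove that it is positive whenever the fundamental group is Gromov hyperbolic, and hence for all closed negatively curved manifolds. In fact all but a bounded number of essential classes have index $\pm1$.

The proof follows the method of Jiang, Wang and Wu for homeomorphisms of 3-manifolds: cut along a canonical decomposition, and control which fixed points in the pieces become equivalent after gluing. An arbitrary endomorphism need not respect any decomposition. We show that its high iterates factor through one of finitely many free products, where the method applies. A congruence modulo large primes then carries the bound back to the endomorphism itself.

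### Table of Contents

- §0. Introduction
- §1. Fixed point indices and trees
- §2. Prime iterates
- §3. Automorphisms of one-ended groups
- §4. Retracts and the images of iterates
- §5. Train tracks on free products
- §6. Standard train tracks
- §7. Proof of the main theorems

## §0. Introduction

Let $f$ be a selfmap of a compact connected polyhedron $X$. The fixed point set of a lifting of $f$ to the universal covering projects to a *fixed point class* $\mathbf F$ of $f$, and each class has an integer index. The sum of the indices is the Lefschetz number $L(f)$. The classes of nonzero index are called essential, and their number is the Nielsen number $N(f)$; see [J1]. We define the *excess* of $f$ by
$$\operatorname{ex}(f)=\sum_{\mathbf F}\max\{|\operatorname{ind}(f,\mathbf F)|-1,\,0\}.$$

Following Jiang [J2], $X$ has the *Bounded Index Property* (BIP) if there is one bound for $|\operatorname{ind}(f,\mathbf F)|$ valid for all selfmaps and all classes. Jiang proved BIP for graphs and hyperbolic surfaces, and in fact bounded the excess by $2|\chi(X)|$; see also [Ke, JWZ]. He asked whether every compact aspherical polyhedron has BIP [J2, Question 3]. Infrasolvmanifolds do [Mc], and so do wedges of surfaces of nonpositive Euler characteristic, by recent work of Gonçalves and Kelly (see the introduction of [WZZ]). But Zhang and Zhao [ZZ] showed that the product of a genus two surface with a circle does not. Their example uses the center of the fundamental group, and leaves the following case open.

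**The Bounded Index Problem for Hyperbolic Groups.** *Does every compact aspherical polyhedron with Gromov hyperbolic fundamental group have BIP?*

Beyond graphs, surfaces and their wedges, the results we know of concern only homeomorphisms and homotopy equivalences. They cover geometric 3-manifolds [JW], hyperbolic manifolds [Z], and closed negatively curved manifolds and their products [ZY]. For a closed negatively curved manifold of dimension at least 3, the bound comes from the finiteness of the outer automorphism group, which gives no information about other selfmaps. Our main result solves the problem, in the strong form that Jiang obtained for surfaces.

**Theorem 7.1.** *Let $X$ be a compact aspherical polyhedron with hyperbolic fundamental group. There is a constant $C$ such that $\operatorname{ex}(f)\le C$ for every continuous map $f:X\to X$. In particular $X$ has BIP, and $f$ has at most $C$ essential classes of index other than $\pm1$.*

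Our constant is not explicit. Theorem 7.3 extends the result to wedges of such a polyhedron with closed flat manifolds.

The plan of the proof comes from the work of Jiang, Wang and Wu [JWW] on the realization of the Nielsen number. They put a homeomorphism in standard form on each JSJ piece of a 3-manifold. Their *FR-property* then locates all the fixed points of a piece that can be related to fixed points elsewhere. We use the same plan for the JSJ and free splittings of a group. The index of a class is a sum of contributions from the pieces, so it can be large only if one contribution is large or many of them merge. We show that only a bounded number of contributions take part in any merging.

The bound has dynamical consequences for maps that are merely continuous.

**Theorem 7.2.** *Let $X$ and $C$ be as in Theorem 7.1, and let $f:X\to X$ be continuous.*

(1) *$N(f^n)\ge |L(f^n)|-C$ for all $n\ge1$.*

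(2) *For $k\ge2$, every eigenvalue of $f_*$ on $H_k(X;\mathbb C)$ is zero or a root of unity. The topological entropy of $f$ is at least the logarithm of the spectral radius of $f_*$ on $H_*(X;\mathbb C)$.*

Part (1) is a quantitative form, for these spaces, of the theorem of Shub and Sullivan [SS] on $C^1$ maps. Part (2) gives the entropy inequality conjectured by Katok [Ka] when the fundamental group is hyperbolic. For infranilmanifolds that inequality is proved in [MP].

The main difficulty is that the images of an endomorphism can fail to be finitely presented, so that fixed point indices are not even defined on them. Section 4 enlarges these images to groups from a finite list.

**Theorem 4.3.** *Let $G$ be a torsion-free hyperbolic group. There is a finite list of groups, each a free product of one-ended torsion-free hyperbolic groups and a finitely generated free group, with the following property. For every $\varphi\in\operatorname{End}(G)$ there are an integer $n$ and a subgroup $L\supset\varphi^n(G)$, isomorphic to a group in the list, on which all iterates of $\varphi$ are injective.*

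This describes high iterates only. Section 2 shows that this is enough: a bound on the excess of $\varphi^p$ for all large primes $p$ is also a bound on the excess of $\varphi$.

Section 1 contains the gluing formula for indices, and Section 3 applies it to the JSJ tree. Sections 5 and 6 treat injective endomorphisms of free products. They adapt the stable train tracks of Bestvina and Handel [BH], using the Lipschitz viewpoint of [Be]. Related adaptations appear in [CT, DV, Sy]; we prove the version we need in full. The main theorems are proved in Section 7.

**Notations and Conventions.** A group has *type F* if it has a finite $K(G,1)$. A torsion-free hyperbolic group has type F, and the group in Theorem 7.1 is torsion-free. We write $i_g(x)=gxg^{-1}$. A $G$-tree is a simplicial tree with a $G$-action without inversions and with finite quotient. The stabilizer of $x$ is $G_x$. Given $\varphi\in\operatorname{End}(G)$, a selfmap $F$ of a $G$-tree is *equivariant* if $F(hx)=\varphi(h)F(x)$. A *direction* at a point is a germ of a segment issuing from it, and a *turn* is a pair of directions at one point.

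## §1. Fixed point indices and trees

Let $G$ have type F and let $\varphi\in\operatorname{End}(G)$. Realize $\varphi$ by a cellular selfmap $f$ of a finite $K(G,1)$, with a lifting satisfying $\tilde fh=\varphi(h)\tilde f$. The fixed point classes are labeled by the set $\mathcal R(\varphi)$ of classes $[g]$ of the relation $g\sim hg\varphi(h)^{-1}$, where $[g]$ labels the lifting $g\tilde f$. The *Reidemeister trace* is
$$R(\varphi)=\sum_{c\in\mathcal R(\varphi)}\operatorname{ind}(\varphi,c)\,c .$$
It does not depend on the choices, and its coefficients are unchanged when $\varphi$ is composed with an inner automorphism. We write $\operatorname{ex}(\varphi)$ for $\operatorname{ex}(f)$. We use two classical facts.

*Commutation* [J1, I.5]. If $\alpha:G\to H$ and $\beta:H\to G$ are homomorphisms of groups of type F, then $\operatorname{ex}(\beta\alpha)=\operatorname{ex}(\alpha\beta)$.

*The trace formula* [Hu]. Choose a lift $\tilde\sigma$ of each cell, and write the chain $\tilde f_*(\tilde\sigma)$ as a sum of terms $\pm g^{-1}\tilde\tau$. For each term draw an arrow from $\sigma$ to $\tau$, with that sign and with label $g$. Then $R(\varphi)$ is the sum of $(-1)^{\dim\sigma}(\text{sign})[\text{label}]$ over all arrows from a cell $\sigma$ to itself.

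**Lemma 1.1.** *Suppose $R(\varphi)=\sum_j n_j[g_j]$, and that after deleting $s$ terms the remaining nonzero terms have distinct classes. Then $\operatorname{ex}(\varphi)\le s+\sum_j\max\{|n_j|-1,0\}$.*

*Proof.* Restoring a deleted term $n_j[g_j]$ increases the excess by at most $|n_j|$. $\square$

**Lemma 1.2.** *Let $G$ be a free group of finite rank or a closed hyperbolic surface group. Then $\operatorname{ex}(\varphi)\le2|\chi(G)|$. If $G$ is free, there are at most $2|\chi(G)|$ essential classes $[g]$ for which $i_g\varphi$ fixes a nontrivial element.*

*Proof.* We may assume $G\neq1$. In [JWZ] each class is given a characteristic $\operatorname{chr}\le1$. For free $G$, the characteristic of $[g]$ is $1$ minus the rank of the fixed subgroup of $i_g\varphi$. Theorem 1.1 of [JWZ] says that $\operatorname{ind}\le\operatorname{chr}$ for each class, and that the negative values of $\operatorname{ind}+\operatorname{chr}$ have sum at least $2\chi(G)$. Both assertions follow. $\square$

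Let $T$ be a $G$-tree with stabilizers of type F, and let $F$ be an equivariant selfmap taking vertices to vertices. A *vertex class* $[g,v]$ is a $G$-orbit of pairs $(g,v)$ with $gF(v)=v$, for the action $h(g,v)=(hg\varphi(h)^{-1},hv)$.

Given one such pair $(g_0,v)$, the map $i_{g_0}\varphi$ restricts to an endomorphism $\varphi_v$ of $G_v$. The rule $[k]\mapsto[kg_0,v]$ identifies $\mathcal R(\varphi_v)$ with the set of vertex classes over the orbit $Gv$. Thus each vertex class has an index. When $F$ is a simplicial automorphism, edge classes $[g,e]$ and their indices are defined in the same way.

**Lemma 1.3.** *We have $R(\varphi)=\sum_{[g,v]}\operatorname{ind}[g,v]\,[g]-\Theta$ in each of the following cases.*

(1) *$F$ is a simplicial automorphism and no $gF$ reverses an edge. Here $\Theta=\sum_{[g,e]}\operatorname{ind}[g,e]\,[g]$.*

(2) *Edge stabilizers are trivial and $F$ takes edges to edge paths. Here $\Theta$ has one summand $\pm[g]$ for each crossing of $e$ by $gF(e)$, with the sign of the crossing, where $e$ runs over representatives of the edge orbits.*

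*Proof.* Build a $K(G,1)$ as a graph of spaces. Realize $\varphi$ by a cellular map which follows $F$ and preserves the union of the vertex spaces. In the trace formula, the cells of the vertex spaces contribute the first sum. The other cells are products of an open interval with cells of the edge spaces. In case (1) their chain complex is that of the edge spaces shifted by one degree, with the maps induced by $\varphi$. In case (2) it is $C_1(T)$, with the map induced by $F$. In both cases they contribute $-\Theta$. $\square$

## §2. Prime iterates

A group is *equationally Noetherian* if every system of equations over it in finitely many variables is equivalent to a finite subsystem. Torsion-free hyperbolic groups have this property [Se2, §1; Gr1]. If $G$ is finitely generated and equationally Noetherian, then any family of conditions $\eta(a_j)=b_j$ on an unknown $\eta\in\operatorname{End}(G)$ is equivalent to a finite subfamily. To see this, write $a_j$ and $b_j$ as words in two separate copies of the generators.

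**Lemma 2.1.** *Let $G$ be finitely generated and equationally Noetherian, and let $\theta\in\operatorname{End}(G)$. There is $N\ge1$ such that $\ker\theta^n=\ker\theta^N$ for $n\ge N$, and $\theta^N$ fixes every $\theta$-periodic element.*

*Proof.* Consider the conditions $\eta(a)=1$ for $a\in\bigcup_n\ker\theta^n$ and, separately, the conditions $\eta(a)=a$ for periodic $a$. Each family reduces to a finite one, and a suitable $\theta^N$ satisfies both finite families. $\square$

The congruence in the next proof is a version, for fixed point classes, of the familiar congruence for indices of prime iterates; compare [Do].

**Theorem 2.2.** *Let $G$ be equationally Noetherian and of type F. If $\operatorname{ex}(\varphi^p)\le C$ for all large primes $p$, then $\operatorname{ex}(\varphi)\le C$.*

*Proof.* Define $\iota_p:\mathcal R(\varphi)\to\mathcal R(\varphi^p)$ by $\iota_p[g]=[g\varphi(g)\cdots\varphi^{p-1}(g)]$. Fix a class $c=[g]$.

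CLAIM 1. *For all large primes $p$, no other class has the same image under $\iota_p$ as $c$.*

Replacing $\varphi$ by $\theta=i_g\varphi$, we may assume $c=[1]$. Suppose $k\theta(k)\cdots\theta^{p-1}(k)=h\theta^p(h)^{-1}$. Replace $k$ by the equivalent element $h^{-1}k\theta(h)$, so that
$$k\theta(k)\cdots\theta^{p-1}(k)=1.$$
Applying $\theta$ and comparing the two equations gives $\theta^p(k)=k$. If $p$ does not divide the integer $N$ of Lemma 2.1, then $\theta(k)=k$. Hence $k^p=1$, and $k=1$ because $G$ is torsion-free.

CLAIM 2. *For all large primes $p$, we have $\operatorname{ind}(\varphi^p,\iota_pc)\equiv\operatorname{ind}(\varphi,c)\pmod p$.*

By the trace formula, $R(\varphi^p)$ is a signed sum over closed paths of $p$ arrows. A path with labels $g_1,\dots,g_p$ contributes the class of $w=g_p\varphi(g_{p-1})\cdots\varphi^{p-1}(g_1)$. Rotating the path by one step keeps the sign and changes $w$ to $g_1\varphi(w)\varphi^p(g_1)^{-1}$.

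The map $[w]\mapsto[\varphi(w)]$ is a permutation of $\mathcal R(\varphi^p)$, since its $p$-th power is the identity, and it fixes $\iota_pc$. So $\mathbb Z/p$ acts by rotation on the paths contributing to $\iota_pc$. Modulo $p$ only the invariant paths count, and these run $p$ times around a single arrow. By Claim 1 they correspond to the arrows contributing to $c$. For odd $p$ the signs agree, which proves the claim.

Since $|\operatorname{ind}(\varphi^p,\iota_pc)|\le C+1$, the congruence is an equality for large $p$. There are finitely many essential classes of $\varphi$. For one large prime they therefore map to distinct classes of $\varphi^p$ with the same indices. $\square$

## §3. Automorphisms of one-ended groups

We recall the facts we need about JSJ trees. Let $A$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group.

**(J1)** There is an $A$-tree $T_A$ with infinite cyclic edge stabilizers such that every automorphism of $A$ induces an equivariant simplicial automorphism of $T_A$. If $T_A$ is a point, then either $A$ is a closed surface group or $A$ does not split over $\mathbb Z$ [GL1, Theorem 9.5].

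**(J2)** Suppose that $A$ is hyperbolic and is not a closed surface group. Then the vertex stabilizers of $T_A$ are hyperbolic, and each is either free or *rigid*. For a rigid vertex $v$, the automorphisms of $A$ preserving $v$ induce only finitely many outer automorphisms of $A_v$ [Bo; Se1; GL2, §4].

The free vertex groups are the cyclic ones and the groups of surfaces with boundary. We subdivide each edge at its midpoint, so that no automorphism reverses an edge.

**Proposition 3.1.** *If $K$ is a one-ended torsion-free hyperbolic group, then $\operatorname{ex}$ is bounded on $\operatorname{Aut}(K)$.*

*Proof.* For closed surface groups this is Lemma 1.2. Otherwise apply Lemma 1.3(1) to $T_K$. All bounds below are independent of $\varphi$.

An automorphism of $\mathbb Z$ has either no essential class, or two classes in all, each of index $1$. A rigid vertex contributes one of finitely many lists of indices. A free vertex contributes bounded excess, by Lemma 1.2. So $\sum\max\{|n_j|-1,0\}$, taken over all terms, is bounded.

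Delete the nonzero edge terms and the nonzero terms at rigid vertices. These are bounded in number. Delete also each essential class $[g,v]$ at a free vertex for which $gF$ fixes an edge $e$ at $v$. There are two kinds of such classes.

- If $i_g\varphi$ fixes a generator of $K_e$, the number of classes is bounded by Lemma 1.2.
- If $i_g\varphi$ inverts the generator, then $[g,e]$ is one of the two edge classes over the orbit of $e$, and each edge class determines at most two vertex classes.

Suppose two remaining terms have the same class. We can write them as $[g,v]$ and $[g,w]$ with $v\ne w$. Then the tree automorphism $gF$ fixes the segment $[v,w]$, so it fixes an edge at $v$, and $[g,v]$ was deleted. Thus the remaining terms have distinct classes, and Lemma 1.1 applies. $\square$

## §4. Retracts and the images of iterates

In this section $G$ is a torsion-free hyperbolic group. We use three consequences of the shortening argument of Rips and Sela.

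**(S1)** Let $A\le G$ be finitely generated and one-ended. There are finitely many embeddings $A\to G$ up to conjugation in $G$ and precomposition with automorphisms of $A$. If $A$ does not split over $\mathbb Z$, there are finitely many up to conjugation alone [RS; Se2, §1; Gr1, §3].

**(S2)** Suppose in addition that $c\in A$ is nontrivial and is not a proper power in $G$. Then there are finitely many embeddings $A\to G$ fixing $c$, up to precomposition with automorphisms of $A$. This is the relative form of (S1); see [Se2, §1] and [Gr2, Theorem 12].

**(S3)** A finitely generated freely indecomposable group $Q$ has finitely many proper quotients such that every noninjective homomorphism $Q\to G$, after precomposition with an automorphism of $Q$, factors through one of them [Se2, §1; Gr1, Theorem 1.1].

The last step of the following proof is taken from Groves [Gr2]. The case $A=G$ is Sela's theorem [Se1] that one-ended torsion-free hyperbolic groups are co-Hopfian.

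**Lemma 4.1.** *Let $A\le G$ be finitely generated and one-ended, and let $\mu:G\to A$ be injective on $A$. Then $\mu(A)=A$. In particular $A$ is a retract of $G$.*

*Proof.* Closed hyperbolic surface groups are co-Hopfian, so assume that $A$ is not one of them. By (S1) there are $1\le a<b$, $g\in G$ and $\alpha\in\operatorname{Aut}(A)$ with $\mu^b=i_g\mu^a\alpha$ on $A$.

There are $k\ge1$ and $c\in A\setminus\{1\}$ with $\alpha^k(c)$ conjugate to $c$. Indeed, if $A$ does not split over $\mathbb Z$ we can take $\alpha=\mathrm{id}$. Otherwise $T_A$ has an edge, and we let $c$ generate its stabilizer.

Put $s=k(b-a)$. By induction, $\mu^{a+s}$ and $\mu^a\alpha^k$ agree on $A$ up to conjugation in $G$. So $\mu^{a+s}(c)$ is conjugate in $G$ to $\mu^a(c)$. Applying $\mu$ once more, we see that $c'=\mu^{a+1}(c)$ is conjugate in $A$ to $\mu^s(c')$. Hence $\nu=i_h\mu^s$ fixes $c'\neq 1$ for some $h\in A$.

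Roots in $G$ are unique, so $\nu$ fixes the maximal root of $c'$. This root lies in $\nu(G)\subset A$. By (S2), $\nu^n(A)=\nu^{n'}(A)$ for some $n<n'$. Injectivity on $A$ gives $\nu(A)=A$, and so $\mu(A)=A$. $\square$

**Lemma 4.2.** *The one-ended retracts of $G$ fall into finitely many isomorphism types.*

*Proof.* For a quotient $Q$ of $G$, let $\mathcal A(Q)$ be the set of isomorphism types of one-ended retracts of $Q$ which embed in $G$. This set does not shrink if we replace $Q$ by its largest residually $G$ quotient.

Suppose that $Q$ is residually $G$ and $\mathcal A(Q)$ is infinite. We claim that some proper quotient has the same two properties. If $Q$ is a nontrivial free product, each one-ended retract is conjugate to a retract of a factor, so one of the factors will do. If $Q$ is freely indecomposable, a retraction onto a member of $\mathcal A(Q)$ other than $Q$ gives a noninjective homomorphism $Q\to G$. That member is therefore a retract of one of the finitely many quotients in (S3). The claim follows.

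If $\mathcal A(G)$ were infinite, we would get an infinite sequence $G=Q_0\to Q_1\to\cdots$ of proper epimorphisms between residually $G$ groups. The subsets $\operatorname{Hom}(Q_j,G)$ of $\operatorname{End}(G)$ would decrease strictly. This is impossible because $G$ is equationally Noetherian. $\square$

**Theorem 4.3.** *There is a finite list of groups, each a free product of one-ended torsion-free hyperbolic groups and a finitely generated free group, with the following property. For every $\varphi\in\operatorname{End}(G)$ there are an integer $n$ and a subgroup $L\supset\varphi^n(G)$, isomorphic to a group in the list, on which all iterates of $\varphi$ are injective.*

*Proof.* The list consists of the free products of at most $\operatorname{rank}G$ groups, each infinite cyclic or a one-ended retract of $G$. Retracts are quasiconvex and hence hyperbolic. The list is finite by Lemma 4.2.

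Take $N$ as in Lemma 2.1 and put $H=\varphi^N(G)$. Then $\varphi$ restricts to an injective endomorphism of $H$. Write the Grushko decomposition as $H=A_1*\cdots*A_m*F_r$, with the $A_i$ one-ended and $F_r$ free of rank $r$. Then $m+r\le\operatorname{rank}G$. Each $\varphi(A_i)$ lies in an $H$-conjugate of some factor $A_{\tau(i)}$. Call $A_i$ *periodic* if $i$ is periodic under $\tau$. The map $\varphi^m$ sends every $A_i$ into a conjugate of a periodic factor.

A periodic factor $A_i$ is a retract of $G$. To see this, choose a multiple $N'\ge N$ of its period, and $h\in H$ with $i_h\varphi^{N'}(A_i)\subset A_i$. Compose $i_h\varphi^{N'}:G\to H$ with the projection $H\to A_i$, and apply Lemma 4.1.

A finitely generated subgroup $L\le H$ has a Kurosh decomposition $B_1*\cdots*B_a*F_b$. Here the $B_j$ represent the $L$-conjugacy classes of nontrivial intersections of $L$ with conjugates of the $A_i$. Call $L$ *absorbing* if it contains some $\varphi^n(G)$ and $a+b\le\operatorname{rank}G$. The group $H$ is absorbing. Choose an absorbing $L$ with $b$ least.

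For each $j$, let $C_j$ be a conjugate of a periodic factor containing $\varphi^m(B_j)$. Put
$$L'=\langle C_1,\dots,C_a,\ \varphi^m(F_b)\rangle .$$
This group contains $\varphi^{n+m}(G)$. Its Kurosh decomposition has at most $a$ factors conjugate in $L'$ to some $C_j$, a further $s$ nontrivial factors, and a free part of rank $b'$. Killing the $C_j$ leaves a group generated by $b$ elements, so $s+b'\le b$ by Grushko's theorem. Thus $L'$ is absorbing, and the choice of $b$ forces $s=0$. So $L'$ is isomorphic to a group in the list. All iterates of $\varphi$ are injective on it because $L'\le H$. $\square$

**Example 4.4.** One cannot in general take $L=\varphi^n(G)$. Let $K$ be a torsion-free hyperbolic group with a subgroup $P$ which is generated by $k$ elements and is not finitely presented [Ri]. Define $\varphi$ on $G=F_k*K*\langle t\rangle$ by mapping $F_k$ onto $tPt^{-1}$, fixing $K$, and sending $t$ to $t^2$. Then $\varphi^n(G)\cong P*K*\mathbb Z$ for every $n\ge1$, and this group is not finitely presented.

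## §5. Train tracks on free products

In this section and the next, $G=K_1*\cdots*K_m*F_r$, where the $K_i$ are one-ended groups of type F and $m+r\ge2$. The endomorphism $\varphi$ is injective. Put $E=3(m+r)$.

A *splitting* is a minimal $G$-tree, not a point, with trivial edge stabilizers. We give it an invariant metric, and write $\operatorname{vol}T$ for the total length of $T/G$. Its point stabilizers are proper free factors of $G$, and a point with nontrivial stabilizer is a branch point. The segments between adjacent branch points are the *natural edges*. An Euler characteristic count shows that there are at most $E$ orbits of natural edges and at most $E$ orbits of branch points.

A splitting is *invariant* if $\varphi$ takes elliptic elements to elliptic elements. This is equivalent to the existence of an equivariant selfmap. The Grushko splitting is invariant, because $\varphi(K_i)$ is one-ended.

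Choose an invariant splitting whose set $\mathcal E$ of elliptic elements is maximal. Such a splitting exists. Indeed, by Kurosh's theorem, enlarging the elliptic set lowers the pair
$$(\text{first Betti number of }T/G,\ \text{ number of orbits of points with nontrivial stabilizer})$$
in the lexicographic order. Let $\mathcal D$ be the set of splittings with elliptic set $\mathcal E$. **Until Theorem 6.7 we assume that $\varphi(G)$ fixes no point of these trees.**

**Lemma 5.1.** (1) *If $\varphi(g)\in\mathcal E$, then $g\in\mathcal E$.*

(2) *Let $Y$ be a proper $G$-invariant subcomplex of $T\in\mathcal D$ which is preserved by an equivariant map. Collapsing the components of $Y$ gives a tree in $\mathcal D$.*

*Proof.* (1) Let $G$ act on $T$ through $\varphi$. The minimal subtree is an invariant splitting with elliptic set $\varphi^{-1}(\mathcal E)\supset\mathcal E$, and $\mathcal E$ is maximal.

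(2) The collapsed tree is an invariant splitting whose elliptic set contains $\mathcal E$. $\square$

Let $F$ be an equivariant piecewise linear map, and let $e_1,e_2,\dots$ represent the edge orbits. For $c\in e_j$, let $n_{ij}(c)$ be the number of points of $e_i$ mapped into $Gc$. Let $M(F)_{ij}$ be the average of $n_{ij}$ over $e_j$. Then $\sum_jM(F)_{ij}|e_j|$ is the length of the path $F(e_i)$. We write $\rho$ for spectral radius.

Call $F$ *natural* if it takes branch points to branch points and natural edges to edge paths, not necessarily reduced. For the natural cell structure, $M(F)$ is then an integer matrix of size at most $E$. The spectral radii of such matrices form a discrete set, being algebraic integers of bounded degree which dominate their conjugates. So $\rho(M(F))$ has a least value $\lambda$ over all natural maps of all trees in $\mathcal D$.

**Lemma 5.2.** *An equivariant piecewise linear selfmap $F$ of $T\in\mathcal D$ has Lipschitz constant at least $\lambda$.*

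*Proof.* Let $\Lambda$ be the Lipschitz constant, and use natural edges. Then $\rho(M(F))\le\Lambda$. So for $\epsilon>0$ there is a positive row vector $u$ with $uM(F)\le(\Lambda+\epsilon)u$. In each $e_j$ choose a generic point $c_j$ at which $\sum_iu_in_{ij}$ is at most its average.

Let $\varrho:T\to T$ commute with $G$, stretch a small interval around each $c_j$ over $e_j$, and collapse the rest of $e_j$ to its ends. Then $\varrho F$ is natural, with matrix $M'=(n_{ij}(c_j))$. Since $uM'\le(\Lambda+\epsilon)u$, we get $\lambda\le\Lambda+\epsilon$. $\square$

**Definition 5.3.** Suppose $\lambda>1$. A segment is *legal* for $F$ if every iterate of $F$ is injective on it. A *train track* consists of a tree $T\in\mathcal D$, a vertex set $V$ containing the branch points, and an equivariant map $F$, such that

(i) $F(V)\subset V$, and $F$ multiplies arc length by $\lambda$;

(ii) every edge is legal;

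(iii) every vertex is an interior point of a legal segment.

Vertices of valence two are allowed, with finitely many orbits. In particular we may enlarge $V$ to $F^{-1}(V)$.

**Proposition 5.4.** *Either $\lambda=1$ and some natural map takes each natural edge onto a natural edge, or $\lambda>1$ and there is a train track.*

*Proof.* Choose a natural map $F:T\to T$ with $\rho(M(F))=\lambda$ and with the fewest orbits of natural edges. The matrix $M(F)$ is nonzero, since $\varphi(G)$ fixes no point. It is irreducible, since otherwise Lemma 5.1(2) would give a map with fewer edge orbits and no larger spectral radius. So $\lambda\ge1$. If $\lambda=1$, then $M(F)$ is a permutation matrix and we are done.

Suppose $\lambda>1$. Take the edge lengths from the Perron–Frobenius eigenvector, and let $F$ have constant speed $\lambda$. Call two directions $d,d'$ at a vertex *equivalent* if some $F^k$ identifies them, and let $k(d,d')$ be the least such $k$. Since $\varphi$ is injective and edge stabilizers are trivial, $d$ is never equivalent to $hd$ with $h\ne1$. So each equivalence class is finite and has trivial stabilizer.

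It suffices to prove the following two statements.

(a) No path $F(e)$ makes a turn between equivalent directions. This includes backtracking.

(b) Every vertex has at least two equivalence classes of directions.

Suppose one of them fails. For small $\epsilon>0$, identify the initial segments of length $\epsilon\lambda^{-k(d,d')}$ in each pair of distinct equivalent directions $d,d'$. Since $k(d,d'')\le\max\{k(d,d'),k(d',d'')\}$, this replaces finite stars by finite trees. The quotient $T'$ is a $G$-tree with trivial edge stabilizers and elliptic set $\mathcal E$. As $F$ lowers $k(d,d')$ by one, it descends to a map $F'$ of speed $\lambda$. We take as vertices of $T'$ the images of the old vertices and of the ends of the folded segments.

The edge lengths form an eigenvector of $M(F')$ with eigenvalue $\lambda$. This matrix is irreducible, because the iterates under $F$ of any interval pass over edges of every orbit. If (a) fails and $\epsilon$ is small, then $F'$ backtracks inside an edge. If (b) fails, then $T'$ has a vertex of valence one.

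Let $T''\in\mathcal D$ be the minimal subtree of $T'$. Define $F''$ on $T''$ by following $F'$ with the retraction to $T''$ and straightening on each edge. Then $M(F'')$ is dominated either by a proper principal submatrix of $M(F')$, or by $M(F')$ with a strict inequality in some entry. By Perron–Frobenius theory $\rho(M(F''))<\lambda$.

So there is a positive vector $\ell$ with $M(F'')\ell<\lambda\ell$ in each coordinate. Rescale the edges to have lengths $\ell$, and give $F''$ constant speed on each. Its Lipschitz constant is now less than $\lambda$, contrary to Lemma 5.2. $\square$

**Lemma 5.5.** *There is $c>0$ such that, in every train track for $\varphi$, each nonelliptic element has translation length at least $c\operatorname{vol}T$.*

*Proof.* Let $g$ have translation length $s>0$, and put $\kappa=\lambda E+1$. For some $j\in\{0,\dots,E\}$, no natural edge has length in $(\kappa^js,\kappa^{j+1}s]$. Let $Y$ be the union of the branch points and the natural edges of length at most $\kappa^js$. It contains the axis of $g$.

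The image of $F(Y)$ in $T/G$ has length at most $\lambda E\kappa^js<\kappa^{j+1}s$. So it misses an interval in each natural edge outside $Y$. Stretching these intervals over their edges, as in Lemma 5.2, gives an equivariant map preserving $Y$. If $Y\ne T$, Lemma 5.1(2) makes $g$ elliptic, which is absurd. Hence $Y=T$ and $\operatorname{vol}T\le E\kappa^Es$. $\square$

## §6. Standard train tracks

Let $(T,F)$ be a train track. Write $\bar x$ for the image of $x$ in $T/G$, and $\bar F$ for the induced selfmap of $T/G$. Since $\lambda>1$, the set $\operatorname{Fix}(\bar F)$ is finite. A turn is *illegal* if its two distinct directions are identified by an iterate of $F$. A segment is legal exactly when it has no illegal turn. As above, the two directions of an illegal turn lie in different orbits.

**Definition 6.1.** A *Nielsen segment* is a segment $\sigma=[x,y]$ whose distinct endpoints are fixed by one map $gF$, and which is a union of two legal *legs* $\alpha=[v,x]$ and $\beta=[v,y]$. The turn at $v$, which must be illegal, is the *tip turn*. The segment is *open* if $\bar x\ne\bar y$.

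**Lemma 6.2.** (1) *The legs have the same length $\ell$, and $gF$ fixes their directions at $x$ and $y$. Parametrize them by arc length from $v$, and put $t_1=\ell(1-1/\lambda)$. Then $F\alpha(t)=F\beta(t)$ for $t\le t_1$, while*
$$gF\alpha(t)=\alpha(\lambda(t-t_1)),\qquad gF\beta(t)=\beta(\lambda(t-t_1))\qquad\text{for }t\ge t_1.$$

(2) *A segment joining two fixed points of $gF$ is a concatenation of Nielsen segments with endpoints fixed by $gF$.*

*Proof.* (1) The legal segments $gF(\alpha)$ and $gF(\beta)$ run from $gF(v)$ to $x$ and $y$. They must separate at the only illegal turn of $\sigma$. Thus $gF(\alpha)=\gamma\cup\alpha$ and $gF(\beta)=\gamma\cup\beta$, where $\gamma=[gF(v),v]$. This gives $(\lambda-1)|\alpha|=|\gamma|=(\lambda-1)|\beta|$ and the formulas.

(2) A segment contains finitely many fixed points, so we may assume that $\sigma$ has none in its interior. Let $\sigma_0,\dots,\sigma_k$ be its maximal legal pieces. We have $k\ge1$, because legal segments are expanded. Tightening $gF(\sigma)$ writes $\sigma$ as a concatenation, in order, of subsegments of the legal segments $gF(\sigma_i)$. As $\sigma$ has $k$ illegal turns, these subsegments are the $\sigma_i$. So $\sigma_i\subset gF(\sigma_i)$, and each $\sigma_i$ contains a fixed point. Hence $k=1$. $\square$

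Suppose $e=[v,a]$ and $e'=[v,b]$ are distinct edges with $F(e)=F(e')$. They lie in different orbits, because $\varphi$ is injective and $G$ is torsion-free. The *elementary fold* $q:T\to T'$ identifies $he$ with $he'$ for all $h\in G$. We can write $F=pq$ with $p:T'\to T$, and we set $F'=qp$.

**Lemma 6.3.** *The pair $(T',F')$ is a train track, and $\operatorname{vol}T'=\operatorname{vol}T-|e|$. The fold induces a bijection $\operatorname{Fix}(\bar F)\to\operatorname{Fix}(\bar F')$. After tightening, it takes Nielsen segments to Nielsen segments, and open ones to open ones. The legs are shortened by $|e|$ if the tip turn is a translate of $\{e,e'\}$, and keep their length otherwise.*

*Proof.* The existence of $p$ shows that $T'$ has trivial edge stabilizers. By Lemma 5.1(1) it also shows that the elliptic set is $\mathcal E$. Since $pF'^{\,n}q=F^{n+1}$, legal segments map to legal segments. In particular $T'$ has no vertex of valence one, so it is minimal. Thus $(T',F')$ is a train track.

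The maps $q$ and $gp$ are inverse bijections between the fixed points of $gF$ and those of $gF'$. Likewise $\bar q$ and $\bar p$ are inverse bijections between $\operatorname{Fix}(\bar F)$ and $\operatorname{Fix}(\bar F')$.

Finally, $q$ identifies $he$ with $he'$ and with no other edge. So the only turns it closes are the translates of $\{e,e'\}$. Suppose a tip turn is $\{e,e'\}$. The legs continue beyond $a$ and $b$, since $F$ separates their endpoints. Their next edges are not identified by $q$, as only the identity preserves the path $e\cup e'$. $\square$

Let $\sigma$ be a Nielsen segment, and enlarge $V$ to $F^{-1}(V)$. By Lemma 6.2, $\alpha[0,t_1]$ and $\beta[0,t_1]$ are edge paths with the same image. Fold their edges in pairs, starting from the tip. We call this a *round of folds along $\sigma$*. The map $F$ factors through the composite of these folds, and the leg length becomes $\ell/\lambda$. Rounds can be repeated indefinitely, and $\operatorname{vol}T-\ell$ remains constant throughout.

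**Lemma 6.4.** *Every Nielsen segment has $\ell\le\operatorname{vol}T$. If an open Nielsen segment has $\ell<\operatorname{vol}T$, then there is a train track $(T',F')$ with $\#\operatorname{Fix}(\bar F')<\#\operatorname{Fix}(\bar F)$.*

*Proof.* Repeated rounds make $\ell$ tend to zero while the volume stays positive. This proves the first statement.

Suppose $\sigma$ is open and $\operatorname{vol}T-\ell>0$. By Lemma 5.5, after enough rounds every nonelliptic element has translation length greater than $4\ell$, and this persists under further folds along $\sigma$. A product of nontrivial elliptic elements with different fixed points translates by twice the distance between those points. So $\sigma$ contains at most one point $w$ with nontrivial stabilizer. If $w$ is interior to a leg, continue folding until it is the tip. We may thus assume that $w$, if it exists, is one of $v,x,y$.

Suppose $h\ne1$ and $h\sigma$ meets $\sigma$. Then $h$ moves some $z\in\sigma$ to a point of $\sigma$. So $h$ is elliptic and fixes the midpoint of $[z,hz]$, which must be $w$. Moreover $h$ takes no direction of $\sigma$ at $w$ to a direction of $\sigma$. Therefore distinct translates of $\sigma$ meet at most in a translate of $w$.

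Let $q:T\to T'$ identify $h\alpha(t)$ with $h\beta(t)$ for all $h\in G$ and all $t\le\ell$. The quotient is a tree with trivial edge stabilizers. Each fiber of $q$ is a single point, a pair $h\{\alpha(t),\beta(t)\}$ with $0<t<\ell$, or a set of translates of $x$ and $y$. All fibers have diameter at most $4\ell$, so the elliptic set of $T'$ is $\mathcal E$.

By Lemma 6.2, $F$ descends to a map $F'$, which preserves the vertex set $q(V\cup Gx\cup Gy)$. Two distinct points of a legal segment cannot lie in one fiber, since their iterates would then stay within distance $4\ell$. So legal segments map to legal segments, and $(T',F')$ is a train track.

Let $z'$ be fixed by $g'F'$. Its fiber $\Phi$ is mapped into itself by $g'F$. If $\Phi$ consists of translates of $x$ and $y$, then $\bar z'=\bar q(\bar x)$. Otherwise, by Lemma 6.2, some iterate of $g'F$ maps $\Phi$ to a single point, and that point is fixed by $g'F$. Hence $\bar q$ maps $\operatorname{Fix}(\bar F)$ onto $\operatorname{Fix}(\bar F')$. It identifies $\bar x$ with $\bar y$, so the number of fixed points drops. $\square$

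**Definition 6.5.** A train track for $\varphi$ is *standard* if $\#\operatorname{Fix}(\bar F)$ is as small as possible.

Elementary folds preserve standardness. In a standard train track, every open Nielsen segment has $\ell=\operatorname{vol}T$. The next proposition takes the place of the FR-property of [JWW].

**Proposition 6.6.** *In a standard train track, the endpoints of open Nielsen segments lie in at most two $G$-orbits.*

*Proof.* Let $\sigma=[x,y]$ and $\sigma'=[x',y']$ be open Nielsen segments, with endpoints fixed by $gF$ and $g'F$. Each fold along $\sigma$ lowers the volume, so it must also shorten $\sigma'$. By Lemma 6.3, at every stage of folding along $\sigma$ the two tip turns are in the same orbit. Translate $\sigma'$ so that they coincide at the start.

CLAIM. *The tip turns continue to coincide.*

Consider the fold $q$ of $e=[v,a]$ with $e'=[v,b]$. If $b=ha$, then $h$ is elliptic after the fold and hence before it. It then fixes the midpoint $v$ of $[a,b]$ and takes $e$ to $e'$, which is impossible. So $b\notin Ga$. Also $G_a$ and $G_b$ are not both nontrivial, since the fold creates no new elliptic elements. Say $G_b=1$. By first folding the initial halves of $e$ and $e'$, we may assume $v\notin Gb$. Then $e'$ is the only edge at $b$ lying in the orbit of $e$ or $e'$.

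Let $\sigma$ continue in directions $d$ at $a$ and $d'$ at $b$, and let $\sigma'$ continue in directions $d_1$ and $d_1'$. Some $k\in G$ takes $\{qd,qd'\}$ to $\{qd_1,qd_1'\}$. The edge carrying $kd'$ is identified with no other edge. So $kd'$ equals $d_1$ or $d_1'$, and $kb\in\{a,b\}$. This forces $k=1$, and proves the claim.

Now perform one round of folds, and recall that $F$ factors through it. By the claim, $F$ takes the two forward directions of the legs of $\sigma$ at parameter $t_1$ to the same pair as those of $\sigma'$. Let $\omega$ be the common tip turn in $T$. By Lemma 6.2 this pair equals both $g^{-1}\omega$ and $g'^{-1}\omega$. A turn has trivial stabilizer, so $g=g'$.

Label the legs so that $[v,x]$ and $[v,x']$ start in the same direction. They have equal length. If $x\ne x'$, then $[x,x']$ is a Nielsen segment whose legs are shorter than $\operatorname{vol}T$. It cannot be open, so $\bar x=\bar x'$. In the same way $\bar y=\bar y'$. $\square$

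**Theorem 6.7.** *Let $G=K_1*\cdots*K_m*F_r$, with the $K_i$ one-ended and of type F. If $\operatorname{ex}$ is bounded on the injective endomorphisms of each $K_i$, then it is bounded on the injective endomorphisms of $G$.*

*Proof.* We induct on $m+r$. The cases $m+r\le1$ are clear, since maps of the circle have excess zero. Proper free factors of $G$ have finitely many isomorphism types, so there is a common bound $C'$ for them.

Let $\varphi$ be injective, and choose $\mathcal D$ as in §5. If $\varphi(G)$ lies in a vertex stabilizer, then $\operatorname{ex}(\varphi)\le C'$ by commutation. Otherwise Proposition 5.4 leaves two cases. In both we use Lemma 1.3(2).

Direction stabilizers are trivial, so a direction $d$ is fixed by $gF$ for at most one $g$. Hence there are at most $2E$ orbits of pairs $(g,d)$ with $d$ a direction at a branch point fixed by $gF$.

CASE 1: $\lambda=1$. Give all natural edges length one. There are at most $E$ edge terms, each with coefficient $\pm1$. The map $gF$ is 1-Lipschitz, so if it fixes two vertices, it fixes the segment between them. Thus a vertex term which shares its class with another vertex term has a fixed direction. Deleting these terms and the edge terms, we get $\operatorname{ex}(\varphi)\le EC'+3E$ from Lemma 1.1.

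CASE 2: $\lambda>1$. Take a standard train track, and make all points over $\operatorname{Fix}(\bar F)$ vertices.

The reduced path $gF(e)$ crosses $e$ at most once. If it does, then $e$ contains a fixed point of $gF$. This point must be an endpoint, and $gF$ fixes the direction of $e$ there. Conversely, each fixed direction gives such a crossing, with positive sign. Therefore
$$R(\varphi)=\sum_{[g,x]}\bigl(\operatorname{ind}[g,x]-\delta[g,x]\bigr)\,[g],$$
where $\delta[g,x]$ counts the orbits of pairs $(g,d)$ lying over $[g,x]$, with $d$ fixed by $gF$.

If $x$ is not a branch point, there is only one vertex class over $\bar x$, and its coefficient is $1$, $0$ or $-1$. Over the branch points, $\sum\delta\le2E$. So the sum of $\max\{|n_j|-1,0\}$ over all terms is at most $EC'+2E$.

Suppose $[g,x]$ shares its class with another term $[g,y]$. By Lemma 6.2(2), $x$ is joined to $y$ by a chain of Nielsen segments. If $x$ is a branch point, then $\delta[g,x]>0$ by Lemma 6.2(1), and there are at most $2E$ such terms. If $x$ is not a branch point, then $\bar y\ne\bar x$. So some segment of the chain is open and has an endpoint in $Gx$. By Proposition 6.6 there are at most two such terms.

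Lemma 1.1 now gives $\operatorname{ex}(\varphi)\le EC'+4E+2$. $\square$

## §7. Proof of the main theorems

**Theorem 7.1.** *Let $X$ be a compact aspherical polyhedron with hyperbolic fundamental group. There is a constant $C$ such that $\operatorname{ex}(f)\le C$ for every continuous map $f:X\to X$. In particular $X$ has BIP, and $f$ has at most $C$ essential classes of index other than $\pm1$.*

*Proof.* Put $G=\pi_1(X)$. By Lemma 4.1, an injective endomorphism of a one-ended torsion-free hyperbolic group is an automorphism. So Proposition 3.1 and Theorem 6.7 give one constant $C$ which bounds the excess of all injective endomorphisms of all groups in the finite list of Theorem 4.3.

Let $f$ induce $\varphi$, and take $n$ and $L$ from that theorem. For $p\ge n$, the map $\varphi^p$ factors as $G\to L\subset G$. By commutation,
$$\operatorname{ex}(\varphi^p)=\operatorname{ex}(\varphi^p|_L)\le C,$$
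since $\varphi^p|_L$ is an injective endomorphism of $L$. Theorem 2.2 gives $\operatorname{ex}(f)=\operatorname{ex}(\varphi)\le C$. $\square$

**Theorem 7.2.** *Let $X$ and $C$ be as in Theorem 7.1, and let $f:X\to X$ be continuous.*

(1) *$N(f^n)\ge |L(f^n)|-C$ for all $n\ge1$.*

(2) *For $k\ge2$, every eigenvalue of $f_*$ on $H_k(X;\mathbb C)$ is zero or a root of unity. The topological entropy of $f$ is at least the logarithm of the spectral radius of $f_*$ on $H_*(X;\mathbb C)$.*

*Proof.* (1) We have $|L(f^n)|\le\sum|\operatorname{ind}(f^n,\mathbf F)|=N(f^n)+\operatorname{ex}(f^n)$.

(2) For the assertion on eigenvalues we may pass to iterates. With $n$ and $L$ as above, $\varphi^n$ and $\varphi^n|_L$ have the same nonzero eigenvalues on homology. For $k\ge2$, the group $H_k(L)$ is the direct sum of the groups $H_k(K_i)$, where the $K_i$ are the one-ended factors of $L$. Each $K_i$ is mapped injectively into a conjugate of some $K_j$. After a further iteration, the nonzero eigenvalues therefore come from injective endomorphisms of single factors. These are automorphisms, by Lemma 4.1.

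So consider an automorphism of a one-ended factor $K$. The claim is clear for closed surface groups. Otherwise some power acts trivially on $T_K/K$, trivially on the edge groups, and by inner automorphisms on the rigid vertex groups. The other vertex groups are free. In the exact sequence
$$\bigoplus_v H_k(K_v)\to H_k(K)\to\bigoplus_eH_{k-1}(K_e),$$
this power acts trivially on both outer terms. Hence it acts unipotently on $H_k(K)$.

Consequently the spectral radius of $f_*$ is attained on $H_0$ or $H_1$. The entropy inequality on $H_1$ is Manning's theorem [Ma], which holds for continuous selfmaps of compact polyhedra. $\square$

The last result includes all wedges of compact surfaces of nonpositive Euler characteristic.

**Theorem 7.3.** *Let $X$ be as in Theorem 7.1, and let $M_1,\dots,M_s$ be closed flat manifolds. Then the excess is bounded on the selfmaps of $X\vee M_1\vee\cdots\vee M_s$.*

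*Proof.* First, a selfmap of a closed flat manifold has excess zero. It is homotopic to a map whose liftings are affine, say $z\mapsto Bz+b$ [L]. If $I-B$ is invertible, the class of this lifting is one point, of index $\pm1$. Otherwise the class is empty or is finitely covered by an inessential class of a torus map, so its index is zero.

The fundamental group $G$ of the wedge is hyperbolic relative to its free factors $\pi_1(X)$ and $\pi_1(M_j)$. These are equationally Noetherian, the latter because they are linear. Hence $G$ is equationally Noetherian [GH], and §2 applies to it.

Repeat the proof of Theorem 4.3. A periodic factor $A$ is one-ended, so it lies in a conjugate of $\pi_1(X)$ or of some $\pi_1(M_j)$. In the first case, Lemma 4.1 shows that $A$ is a retract of that conjugate. In the second case, $A$ is the group of a closed flat manifold of bounded dimension, and Bieberbach's theorem leaves finitely many isomorphism types. So we again obtain a finite list of free products, and Theorem 6.7 applies to each of them. The rest of the proof of Theorem 7.1 is unchanged. $\square$
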